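\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Noetherianity of Melnikov functions]
{An elementary proof of the Noetherianity of Melnikov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a polynomial deformation $dH+\ep\eta=0$ of a Hamiltonian foliation
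of $\C^2$, and its \emph{Melnikov functions} $M_j$ along a loop $\gamma$.
Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera proved that the
bound $j-k$ on the \emph{orbit length} of $M_j$ holds for all $j$ once it holds
for $j\le n$, where $n$ depends on $H$, $\gamma$ and $k$, but not on $\eta$.

We give a short, self-contained proof of their theorem. An identity in the group
ring of the fundamental group replaces their universal holonomy and
triangularity estimates. A direct argument from Hilbert's basis theorem replaces
their appeal to the Ritt--Raudenbush theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\in\C[x,y]$, and let $\gamma$ be a loop in a typical fiber of $H$. A
polynomial one-form $\eta$ deforms the foliation by the fibers of $H$ into
\begin{equation}\label{eq:deformation}
  dH+\ep\eta=0 .
\end{equation}
For small $\ep$, the lift of $\gamma$ to a nearby leaf need not close up. The
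gap is measured by the \emph{first return map}
\begin{equation}\label{eq:return}
  P^\gamma_\ep(t)=t+\ep M_1^\gamma(t)+\ep^2M_2^\gamma(t)+\cdots ,
\end{equation}
whose coefficients are the \emph{Melnikov functions}.

The work of Fran\c coise \cite{F}, Gavrilov \cite{G} and
Fran\c coise--Pelletier \cite{FP} expresses $M_j^\gamma$ through iterated
integrals of length at most $j$, and one would like to know when shorter
integrals suffice. For the first nonzero Melnikov function, Marde\v si\'c,
Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite{MNOP1} bounded the length by
the \emph{orbit depth}, an invariant of $H$ and $\gamma$. They later found an
example of infinite depth \cite{MNOP2}. In \cite{MNOP3} they treated all
Melnikov functions together and proved Theorem~\ref{thm:A} below: a drop in the
length, measured on the monodromy orbit of $\gamma$, is detected at a finite
order which does not depend on $\eta$.

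Their proof has two steps. The first is a structure theorem. To obtain it, they
construct a universal holonomy group and follow a triangularity index through
sums, products, compositions, inverses and commutators; a second version uses
Toeplitz matrices of differential operators. In the other step, they form
differential ideals from generators of the graded pieces of the orbit, and quote
the Ritt--Raudenbush theorem \cite{Ra} for the radicals of these ideals.

In this article we keep their division into two steps, and give a direct
argument for each. The structure theorem is read off from the expansion of a
loop in the group ring. The finiteness step is proved by passing to a
subsequence and dividing polynomials. None of the constructions just listed is
needed, and the only theorem of algebra that we quote is Hilbert's basis
theorem. The sources of the ideas are given in Section~\ref{sec:idea}.

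\section{Main results}\label{sec:results}

Let $\Sigma_H$ be the finite set of atypical values of $H$, critical values
included. Fix $t_0\notin\Sigma_H$, a point $p_0\in H^{-1}(t_0)$, and a
transversal at $p_0$ with coordinate $t=H$. Put $\pi_1=\pi_1(H^{-1}(t_0),p_0)$,
and let $\gamma\in\pi_1$.

Every $\sigma\in\pi_1$ has a return map $P^\sigma_\ep(t)$ as in
\eqref{eq:return}, holomorphic in $(t,\ep)$ near $(t_0,0)$, and
\begin{equation}\label{eq:anti}
  P^{\alpha\beta}_\ep=P^\beta_\ep\circ P^\alpha_\ep .
\end{equation}
Its coefficients $M_j^\sigma$ lie in the ring $\Hol$ of germs of holomorphic
functions at $t_0$.

The \emph{orbit} $\OO$ is the normal subgroup of $\pi_1$ generated by the images
of $\gamma$ under the monodromy of the fibration $H$ over $\C\setminus\Sigma_H$.
The lower central series is $L_1=\pi_1$, $L_{i+1}=[L_1,L_i]$. The indices
$i,j,k,n$ are always positive integers.

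\begin{definition}[\cite{MNOP3}]\label{def:length}
Let $\ell\in\Z$. The function $M_j^\gamma$ has \emph{orbit length at most
$\ell$} if $M_j^\sigma\equiv0$ whenever $\sigma\in\OO\cap L_i$ and $i>\ell$.
\end{definition}

The following is the main theorem of \cite{MNOP3}.

\begin{mainthm}\label{thm:A}
Given $H$, $\gamma$ and $k$, there is an integer $n$ such that the following
holds for every polynomial one-form $\eta$.
\begin{enumerate}
\item[(i)] If $M_j^\gamma$ has orbit length at most $j-k$ for $j=1,\dots,n$,
then it has orbit length at most $j-k$ for every $j$.
\item[(ii)] The same conclusion holds if
$M_1^\gamma\equiv\dots\equiv M_n^\gamma\equiv0$.
\end{enumerate}
\end{mainthm}

\begin{remark}
In \cite{MNOP3} the orbit length is phrased in terms of the spaces
$\OO_i=\frac{\OO\cap L_i}{\OO\cap L_{i+1}}\otimes\C$. Testing it only on loops
which represent bases of these spaces gives the same theorem; see
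Remark~\ref{rem:bases}. As in \cite{MNOP3}, the integer $n$ produced by the
proof also works for entire forms $\eta$.
\end{remark}

The fiber is a smooth affine curve, so $\pi_1$ is finitely generated. Fix a list
$\delta_1,\dots,\delta_m$ consisting of generators \emph{and their inverses}. We
use the structure theorem of \cite{MNOP3} in the following form. A
\emph{differential polynomial} means a polynomial, with constant complex
coefficients, in the unknowns and their derivatives.

\begin{mainthm}\label{thm:B}
Fix $k$, and let $f_\eta\in\Hol^{mk}$ be the tuple of the germs
$M_r^{\delta_a}$, with $1\le a\le m$ and $1\le r\le k$. If $\sigma\in L_i$ and
$i>j-k$, then there is a differential polynomial $Q_{\sigma,j}$ in $mk$ unknowns
such that
\[
  M_j^\sigma=Q_{\sigma,j}(f_\eta)\qquad\text{for every }\eta .
\]
\end{mainthm}

\section{Idea of the proof of Theorem \ref{thm:A}}\label{sec:idea}

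By Theorem~\ref{thm:B}, the bounds on the orbit length form an infinite system
of differential equations for the finite tuple $f_\eta$, and this system does
not depend on $\eta$. It remains to truncate the system. We say that a tuple
$f\in\Hol^N$ \emph{annihilates} a set $E$ of differential polynomials if $Q(f)$
is the zero germ for all $Q\in E$.

\begin{theorem}[Ritt]\label{thm:finite}
Let $E_1\subset E_2\subset\cdots$ be sets of differential polynomials in $N\ge1$
unknowns, with union $E$. For some $n$, every $f\in\Hol^N$ which annihilates
$E_n$ annihilates $E$.
\end{theorem}

This statement goes back to \cite{Ri}, and we prove it in full. Since it
concerns only solutions, the proof needs no radical or prime ideals and no
characteristic sets. Hilbert's theorem takes care of the equations of bounded
order. A derivative of higher order can either be eliminated, or behaves as a
free variable. The elimination is Ritt's division by the separant; see
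\cite[Lemma 2]{PPR} for a related use of it. Our passage to a subsequence is an
elementary substitute for an ultraproduct, a tool applied to differential
polynomials in \cite{HKM}.

For Theorem~\ref{thm:B}, we let loops act on functions by substitution, as in
\cite[Section 6]{MNOP3}, and extend the action to the group ring. There we use
the classical fact, going back to Magnus \cite{M}, that for $\sigma\in L_i$ the
element $\sigma-1$ is a combination of products of at least $i$ factors
$\delta_a-1$. Each factor contributes a power of $\ep$. Once $\ep^i$ has been
taken out, the rest of the computation takes place modulo $\ep^k$. Expansions of
return maps in words of operators are also familiar from the center problem
\cite{B}.

\begin{example}
Put $\xi_a=\delta_a-1$ and $\sigma=\delta_1\delta_2\delta_1^{-1}\delta_2^{-1}$.
Then $\sigma-1$ equals $\xi_1\xi_2-\xi_2\xi_1$ plus longer products, and $\xi_a$
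acts as $\ep M_1^{\delta_a}\partial_t+O(\ep^2)$. Acting on the function $t$, we
recover the Wronskian formula of \cite{MNOP2}:
\[
  M_2^\sigma=M_1^{\delta_1}\bigl(M_1^{\delta_2}\bigr)'
            -M_1^{\delta_2}\bigl(M_1^{\delta_1}\bigr)' .
\]
\end{example}

\subsection{Structure of the article}
Section~\ref{sec:structure} contains the proof of Theorem~\ref{thm:B}.
Theorems~\ref{thm:finite} and~\ref{thm:A} are proved in
Section~\ref{sec:noether}, and Section~\ref{sec:prospective} records a question
which the proof leaves open.

\section{Melnikov functions and the group ring}\label{sec:structure}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Every loop is a product of the elements $\delta_a=1+\xi_a$, so the words in
$\xi_1,\dots,\xi_m$ span the group ring $\Z[\pi_1]$. Hence the words $w$ of
length $|w|\ge i$ span a two-sided ideal $J_i$, and the loops $\sigma$ with
$\sigma-1\in J_i$ form a subgroup. This subgroup contains $L_i$. Indeed, this is
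clear for $i=1$, and follows by induction from
\[
  \alpha\beta\alpha^{-1}\beta^{-1}-1
  =\bigl((\alpha-1)(\beta-1)-(\beta-1)(\alpha-1)\bigr)\alpha^{-1}\beta^{-1}.
\]
Thus, for $\sigma\in L_i$, we can fix a finite expansion
\begin{equation}\label{eq:words}
  \sigma-1=\sum_{|w|\ge i}c_w\,w,\qquad c_w\in\Z ,
\end{equation}
which does not involve $\eta$.

Let $\B$ be the ring of germs of holomorphic functions $g(t,\ep)$ at $(t_0,0)$.
By \eqref{eq:anti}, the rule $(\alpha\cdot g)(t,\ep)=g(P^\alpha_\ep(t),\ep)$
makes $\B$ a left $\Z[\pi_1]$-module. Write
\[
  P^{\delta_a}_\ep(t)=t+\ep u_a,\qquad
  u_a=M_1^{\delta_a}+\ep M_2^{\delta_a}+\cdots .
\]
By Taylor's formula, $w\cdot t=\ep^{|w|}g_w$ for each nonempty word $w$, where
\[
  g_{\xi_a}=u_a,\qquad
  g_{\xi_aw}=\sum_{s\ge1}\frac{\ep^{s-1}u_a^s}{s!}\,\partial_t^sg_w .
\]
Modulo $\ep^k$ this sum is finite, and the coefficients of $u_a$ are entries of
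$f_\eta$. By induction on $|w|$, the coefficients of $1,\ep,\dots,\ep^{k-1}$ in
$g_w$ are therefore the values at $f_\eta$ of differential polynomials
independent of $\eta$.

Applying \eqref{eq:words} to the function $t$ gives
\begin{equation}\label{eq:expansion}
  P^\sigma_\ep(t)-t=\sum_{|w|\ge i}c_w\,\ep^{|w|}g_w .
\end{equation}
Since $j-|w|\le j-i<k$, the coefficient of $\ep^j$ on the right involves only
the coefficients of $g_w$ just described.
\end{proof}

\section{Noetherianity theorems}\label{sec:noether}

\subsection{Proof of Theorem \ref{thm:finite}}
List the unknowns as $z_1,\dots,z_N$, and their derivatives by the rule
$z_q'=z_{q+N}$. Put $R_q=\C[z_1,\dots,z_q]$. If $A\in R_p$ and
$S=\partial A/\partial z_p$, then the chain rule gives, for $s\ge1$,
\begin{equation}\label{eq:linear}
  A^{(s)}=Sz_q+C,\qquad\text{where } q=p+sN\text{ and } S,C\in R_{q-1}.
\end{equation}

Suppose that the theorem fails. For each $n$, choose $f_n\in\Hol^N$ which
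annihilates $E_n$ but not $E$. Given an infinite set $X$ of positive integers,
call a residue class modulo $N$ \emph{solved on $X$} if there are an index $p$
in that class and a polynomial $A\in R_p$ with
\begin{equation}\label{eq:solved}
  A(f_n)\equiv0,\qquad \frac{\partial A}{\partial z_p}(f_n)\not\equiv0
  \qquad\text{for all }n\in X .
\end{equation}
Choose $X$ with the largest possible number of solved classes, and fix one pair
$(p,A)$ for each of them. Put
\[
  I=\{Q:\ Q(f_n)\equiv0\text{ for all but finitely many }n\in X\}.
\]
This is an ideal, it is stable under $Q\mapsto Q'$, and it contains $E$.

Let $r\ge1$ be at least as large as all the chosen indices $p$. By Hilbert's
basis theorem, the ideal $I\cap R_r$ of $R_r$ is finitely generated. Hence it is
annihilated by $f=f_n$ for some $n\in X$. We show, by induction on $q\ge r$,
that this same $f$ annihilates $I\cap R_q$. Let $q>r$, and take
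\[
  Q=Q_0+Q_1z_q+\dots+Q_dz_q^d\in I,\qquad Q_0,\dots,Q_d\in R_{q-1}.
\]

\emph{Suppose that the class of $q$ is solved}, by the pair $(p,A)$. Then
$q=p+sN$ with $s\ge1$. By \eqref{eq:solved}, $A^{(s)}$ belongs to $I$ and
vanishes at $f$. By \eqref{eq:linear}, replacing $Sz_q$ with $-C$ in $S^dQ$
gives
\[
  S^dQ=UA^{(s)}+V,\qquad U\in R_q,\quad V\in R_{q-1}.
\]
Then $V\in I$, so $V(f)\equiv0$ by induction, and $S(f)^dQ(f)\equiv0$. As
$S(f)\not\equiv0$ and $\Hol$ has no zero divisors, we get $Q(f)\equiv0$.

\emph{Suppose that the class of $q$ is not solved.} Then
$\partial Q/\partial z_q\in I$. Otherwise the pair $(q,Q)$ would solve this
class on an infinite subset of $X$, on which the classes already solved remain
solved, against the choice of $X$. Repeating the argument, we find
$d!\,Q_d=\partial^dQ/\partial z_q^d\in I$. Subtracting $Q_dz_q^d$ and
continuing, we see that $Q_0,\dots,Q_d$ all lie in $I\cap R_{q-1}$. They vanish
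at $f$ by induction, so again $Q(f)\equiv0$.

Thus $f_n$ annihilates $I\supset E$, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:A}}
(i) With the polynomials of Theorem~\ref{thm:B}, put
\[
  E_n=\{Q_{\sigma,j}:\ j\le n,\ \ \sigma\in\OO\cap L_i\text{ for some }i>j-k\}.
\]
These sets depend only on $H$, $\gamma$ and $k$. Let $n$ be the integer given
for them by Theorem~\ref{thm:finite}. The hypothesis of (i) says that $f_\eta$
annihilates $E_n$. So $f_\eta$ annihilates the union of all the sets, which is
the conclusion of (i).

(ii) Let $K_n$ be the set of loops $\sigma$ with $P^\sigma_\ep(t)\equiv t$
modulo $\ep^{n+1}$. It is the kernel of the action of $\pi_1$ on
$\B/\ep^{n+1}\B$, hence a normal subgroup, and it contains $\gamma$ by
assumption. By (i), it is enough to show that $\OO\subset K_n$. This is the
usual analytic continuation (cf.\ \cite[Lemma 3.3]{MNOP1}), which we recall.

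A monodromy image of $\gamma$ is joined to $\gamma$ by a continuous family of
loops $\gamma_s$, $0\le s\le1$, in typical fibers. Consider the property that
the return map along $\gamma_s$ is the identity modulo $\ep^{n+1}$. It is
unaffected by changing the transversal or moving the base point in the fiber,
since this conjugates the return map by a family of germs holomorphic in $\ep$.
Now fix $s_0$. The first $n$ Melnikov functions of $\gamma_{s_0}$ are
holomorphic in a disc around $H(\gamma_{s_0})$. For $s$ near $s_0$, the property
says that their germs at $H(\gamma_s)$ vanish. By the identity theorem, the
property is locally constant in $s$. So $K_n$ contains every monodromy image of
$\gamma$, and $\OO\subset K_n$. \qed

\begin{remark}\label{rem:bases}
For each $i$, choose loops in $\OO\cap L_i$ which represent a basis of $\OO_i$.
If the hypothesis of (i) holds on these loops, then it holds in the sense of
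Definition~\ref{def:length}. To see this, fix $j\le n$. The group $K_j$ contains
the loops chosen for all $i>j-k$, and it contains $L_{j+1}$ by
\eqref{eq:expansion}. If $\sigma^e\in K_j$ with $e\ge1$, then $\sigma\in K_j$,
because passing from $\sigma$ to $\sigma^e$ multiplies the first nonzero
Melnikov function by $e$. Finally, each element of $\OO\cap L_i$ has a positive
power in the group generated by $\OO\cap L_{i+1}$ and the loops chosen for $i$.
Descending induction from $i=j+1$ gives $\OO\cap L_i\subset K_j$ for all
$i>j-k$.
\end{remark}

\section{Prospective}\label{sec:prospective}

Like the proof in \cite{MNOP3}, ours gives no estimate of $n$. The polynomials
$Q_{\sigma,j}$ are explicit, by \eqref{eq:expansion}, but we have no control
over the order $r$ or the generators of $I\cap R_r$ in the proof of
Theorem~\ref{thm:finite}. On the other hand, the proof of
Theorem~\ref{thm:A}(i) applies to any subset $\OO$ of $\pi_1$, so the geometry
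of the orbit has not been used there.

\begin{problem}
Can the invariance of $\OO$ under monodromy be used to bound $n$ explicitly? In
particular, can $n-k$ be bounded independently of $k$, as the examples and
questions of \cite{MNOP3} suggest?
\end{problem}

\end{document}
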